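# Non-attainment of the second conformal eigenvalue: optimal regularity, stability, and examples beyond the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Premoselli and Vétois proved that, for $3\le n\le10$, the second conformal eigenvalue $\Lambda_2$ is not attained for metrics on $\mathbb S^n$ that are $C^m$-close to the round one, for some unspecified $m$. We prove that closeness in $C^{\max\{1,(n-2)/2\}}$ suffices and that this exponent is optimal. We then show that non-attainment is an open condition on every closed manifold when $n\le9$, and near locally conformally flat metrics when $n=10$. Finally, we compute $\Lambda_2$, and prove that it is not attained, on $\mathbb{RP}^3$, on $\mathbb{RP}^4$, and on long products $\mathbb S^1\times\mathbb S^{n-1}$ in every dimension.

## 1. Introduction

All manifolds are closed and connected, of dimension $n\ge3$, and all metrics are smooth. Put
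$$p=\frac{2n}{n-2},\qquad p'=\frac{2n}{n+2},\qquad a=\frac{n-2}2,\qquad s_n=\max\{1,a\}.$$
Let $L_g=-\Delta_g+c_n\mathrm{Scal}_g$, where $c_n=\frac{n-2}{4(n-1)}$, and set
$$Q_g(v)=\int vL_gv\,dv_g,\qquad J_g(v)=\frac{Q_g(v)}{\|v\|_p^2},\qquad Y=Y(g)=\inf J_g .$$
We always assume $Y>0$, so that $Y$ is the first conformal eigenvalue $\Lambda_1$. We write $S=Y(g_0)$, where $g_0$ is the round metric on $\mathbb S^n$.

The second conformal eigenvalue is
$$\Lambda_2=\inf_{\hat g\in[g]}\lambda_2(L_{\hat g})\operatorname{Vol}(\hat g)^{2/n}=\inf_{0\le\beta\in L^{n/2},\ \beta\ne0}\lambda_2(\beta)\|\beta\|_{n/2},$$
where $\lambda_2(\beta)$ is the second min-max value of $Q_g(v)/\int\beta v^2$. It is *attained* (by a generalized metric) if the last infimum is a minimum.

### Known results

Ammann and Humbert [AH] proved that
$$\Lambda_2^{n/2}\le Y^{n/2}+S^{n/2},\tag{1.1}$$
and that $\Lambda_2$ is attained if (1.1) is strict. They also proved that, if $\Lambda_2$ is attained, then
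$$L_gu=|u|^{p-2}u\tag{1.2}$$
has a sign-changing solution with $\int|u|^p=\Lambda_2^{n/2}$. They showed that (1.1) is strict if $n\ge11$ and $g$ is not locally conformally flat, and that $\Lambda_2$ is not attained on the round sphere.

Premoselli and Vétois [PV2, Theorem 1.1] proved that, for $3\le n\le10$, there are $m$ and $\delta>0$ such that $\Lambda_2(\mathbb S^n,[g])$ is not attained when $\|g-g_0\|_{C^m}<\delta$. Their proof is a blow-up argument along metrics converging in $C^\infty$, and gives no value of $m$. They leave open how the theorem extends to other manifolds.

Humbert, Petrides and Premoselli [HPP] extended the existence theory to higher eigenvalues and to GJMS operators. They record [PV2] as the only non-existence result outside the round conformal class. I know of no later one.

### New results

For non-integer $s$, $C^s$ denotes the Hölder space. By [AH], equality holds in (1.1) whenever $\Lambda_2$ is not attained.

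**Theorem A (optimal regularity).**

1. Let $3\le n\le10$. There is $\delta>0$ such that, if $\|g-g_0\|_{C^{s_n}(\mathbb S^n)}<\delta$, then $\Lambda_2(\mathbb S^n,[g])$ is not attained and $\Lambda_2^{n/2}=Y^{n/2}+S^{n/2}$.
2. For every $n\ge3$ there is a sequence of metrics on $\mathbb S^n$, bounded in $C^{s_n}$ and converging to $g_0$ in $C^s$ for every $s<s_n$, for which (1.1) is strict and $\Lambda_2$ is attained.

Thus the least admissible integer in the theorem of Premoselli and Vétois is $m=1,1,2,2,3,3,4,4$ for $n=3,\dots,10$.

**Theorem B (stability on any manifold).** Suppose that $3\le n\le9$, or that $n=10$ and $g_*$ is locally conformally flat. If $\Lambda_2(M,[g_*])$ is not attained, then $\Lambda_2(M,[g])$ is not attained for any $g$ in some $C^{s_n}$-neighbourhood of $g_*$.

By [AH], this conclusion always fails for $n\ge11$.

**Theorem C (new manifolds).** The invariant $\Lambda_2$ is not attained:

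1. on the round $\mathbb{RP}^n$ for $n=3,4$, where consequently $\Lambda_2=(3/2)^{2/n}S$;
2. on the Riemannian product $M_T=(\mathbb R/T\mathbb Z)\times\mathbb S^{n-1}$, for every $n\ge3$ and every $T\ge T_0(n)$.

By Theorem B, the same holds near these metrics when $n\le10$. We also find that the sufficient condition of Ammann and Humbert is not necessary.

**Corollary D.** For $3\le n\le10$ there is $T$ such that, on $M_T$, equality holds in (1.1) and $\Lambda_2$ is attained.

We do not settle Theorem B for general metrics in dimension $10$, nor the case of $\mathbb{RP}^n$ with $n\ge5$.

### Method

We replace the pointwise blow-up analysis and Pohozaev identities of [PV2] by two inequalities. The first is an exact bound on the interaction between the positive and negative parts of a solution (Lemma 2.2). The second is a sharp Sobolev inequality whose remainder is controlled by $\sqrt{S-Y}$ (Proposition 4.1).

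Several ideas are borrowed. Comparing a bubble with a less concentrated test function comes from the last step of [PV2]. Expanding around a bubble in a perturbed metric follows Ambrosetti–Malchiodi [AM] and Brendle [Br]. Lowering scalar curvature by $C^0$-small perturbations is in the spirit of Lohkamp [Lo]. Multiplying by coordinate functions on $\mathbb{RP}^n$ goes back, to my knowledge, to Hebey–Vaugon [HV].

## 2. Sign-changing solutions of low energy

Call a sign-changing solution of (1.2) *low* if $\int|u|^p\le Y^{n/2}+S^{n/2}$. For any sign-changing solution, put
$$u_\pm=\max(\pm u,0),\qquad f_\pm=u_\pm^{p-1},\qquad E_\pm=\int u_\pm^p,\qquad m_\pm=\int f_\pm .$$
Testing (1.2) with $u_\pm$ gives $Q_g(u_\pm)=E_\pm$, so $J_g(u_\pm)=E_\pm^{2/n}$. We set
$$\kappa=S-Y,\qquad \kappa_\pm=S-J_g(u_\pm).$$

**Lemma 2.1.** If $v_1,v_2\in H^1\setminus\{0\}$ and $v_1v_2=0$, then
$$\Lambda_2^{n/2}\le J_g(v_1)^{n/2}+J_g(v_2)^{n/2}.\tag{2.1}$$
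Moreover, $\Lambda_2$ is attained if and only if a low solution exists.

*Proof.* Scale $v_i$ so that $Q_g(v_i)=\int|v_i|^p$, and take $\beta=|v_1|^{p-2}+|v_2|^{p-2}$. On the span of $v_1,v_2$ we have $Q_g(v)=\int\beta v^2$. Hence $\lambda_2(\beta)\le1$, which gives (2.1).

If $\Lambda_2$ is attained, [AH] provides a low solution. Conversely, let $u$ be low. If (1.1) is strict, $\Lambda_2$ is attained by [AH]. Otherwise $\beta=|u|^{p-2}$ is a minimizer, by the preceding computation applied to $u_\pm$. ∎

Let $G=L_g^{-1}$. Its kernel is positive, and we let $\gamma>0$ be the infimum of that kernel. Since $u=Gf_+-Gf_-$, we have $u_\pm\le Gf_\pm$ and
$$\langle f_\pm,Gf_\pm\rangle=E_\pm+I,\qquad\text{where } I:=\langle f_+,Gf_-\rangle\ge\gamma\, m_+m_- .\tag{2.2}$$

**Lemma 2.2.** A low solution satisfies $Y^{n/2}<E_\pm<S^{n/2}$. In particular $\kappa>0$. Moreover,
$$\max(\kappa_+,\kappa_-)\ge\frac\kappa n,\qquad \min(\kappa_+,\kappa_-)\ge c(n)\,Y^{n/2}\gamma\, m_+m_- .\tag{2.3}$$

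*Proof.* The dual form of $Q_g(v)\ge Y\|v\|_p^2$ is $\langle f,Gf\rangle\le Y^{-1}\|f\|_{p'}^2$. Since $\|f_\pm\|_{p'}^2=E_\pm^{1+2/n}$, (2.2) gives $E_\pm^{2/n}\ge Y(1+I/E_\pm)$. As $u$ is low,
$$S^{n/2}-E_\mp\ \ge\ E_\pm-Y^{n/2}\ \ge\ Y^{n/2}I/E_\pm>0 .$$
The energy bound also gives
$$(S^{n/2}-E_+)+(S^{n/2}-E_-)\ge S^{n/2}-Y^{n/2}.$$
To conclude, use $S^a(S-t)\le S^{n/2}-t^{n/2}\le\frac n2S^a(S-t)$ for $0\le t\le S$. ∎

We shall also localize. Let $v=u_\pm$ and let $w\ge0$ be Lipschitz. Testing (1.2) with $w^2v$ gives $Q_g(wv)=\int w^2v^p+\int|\nabla w|^2v^2$. By Hölder's inequality,
$$Q_g(wv)\le\|v\|_{L^p(\operatorname{supp}w)}^{p-2}\|wv\|_p^2+\int|\nabla w|^2v^2 .\tag{2.4}$$
Since $\|v\|_p^{p-2}=J_g(v)$, this implies
$$J_g(wv)\le J_g(v)+\|wv\|_p^{-2}\int|\nabla w|^2v^2 .\tag{2.5}$$
With $\ell=(n+2)/2$, Hölder's inequality and $v\le Gf_\pm$ also give
$$\int w^{2-2/\ell}v^2\le\|wv\|_p^{2-2/\ell}\|v\|_1^{2/\ell},\qquad \|v\|_1\le(\sup G1)\,m_\pm .\tag{2.6}$$

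**Lemma 2.3.** Fix $g_*$ with $Y(g_*)>0$. There are $c,C>0$ such that every $g$ in a small $C^1$-neighbourhood of $g_*$ satisfies
$$|Q_g-Q_{g_*}|\le C\|g-g_*\|_{C^1}Q_{g_*},\qquad \sup G1\le C,\qquad\gamma\ge c .$$

*Proof.* In a fixed finite atlas, $\sqrt{\det g}\,\mathrm{Scal}_g=\partial_ib^i+b^0$, where $b^i$ and $b^0$ are smooth functions of $(g,\partial g)$. Integration by parts gives the first estimate.

It also shows that $L_g$ is a uniformly elliptic divergence-form operator with uniformly bounded coefficients. Since $G1$ is bounded in $H^1$, local boundedness [GT, Theorem 8.17] gives $\sup G1\le C$.

The weak Harnack inequality [GT, Theorem 8.18], applied along a chain of balls, gives $\inf w\ge c\int w$ whenever $w\ge0$ and $L_gw\ge0$. So for smooth $f\ge0$,
$$\inf Gf\ge c\int Gf=c\int f\,G1\ge c^2\langle1,G1\rangle\int f .$$
Finally, $\langle1,G1\rangle\ge\operatorname{Vol}(g)^2/Q_g(1)$, which is bounded below. ∎

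## 3. Expansion around a bubble

Constants in Sections 3 and 4 depend only on $n$. Let $\mathcal D=\dot H^1(\mathbb R^n)$, with norm $\|\phi\|=\|\nabla\phi\|_2$. We use Hardy's inequality $\|\phi/|x|\|_2\le a^{-1}\|\phi\|$ freely.

### 3.1. The quadratic form

Let $h$ be a smooth field of symmetric trace-free matrices on $\mathbb R^n$. The metric $g=e^h$ has determinant one, so
$$\mathrm{Scal}_g=-\partial_i\partial_jg^{ij}+g^{ij}\Gamma^k_{il}\Gamma^l_{jk}.$$
Its bilinear form is therefore
$$Q_h(u,v)=\int\Big(g^{ij}\partial_iu\,\partial_jv+c_n\,\partial_ig^{ij}\,\partial_j(uv)+c_n\,g^{ij}\Gamma^k_{il}\Gamma^l_{jk}\,uv\Big)dx .\tag{3.1}$$
Put $J_h(v)=Q_h(v)/\|v\|_p^2$ and $\mathcal E_h(v)=Q_h(v)-S\|v\|_p^2$.

In a stereographic chart, possibly modified on a compact set, any metric on $\mathbb S^n$ is conformal to a unique such $e^h$. Multiplication by the conformal factor identifies $H^1(\mathbb S^n)$ with $\mathcal D$, and preserves both the quadratic form and the $L^p$ norm. We call this *transplanting*.

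Let $[h]$ be the least $\eta$ such that $|h|\le\eta$ and $\||\partial h|u\|_2\le\eta\|u\|$ for all $u\in\mathcal D$. This quantity is invariant under translations and dilations.

Let $Q_h^{(j)}$ be the term of degree $j$ in $h$ in (3.1), and let $\mathcal R_j=Q_h-\sum_{i<j}Q_h^{(i)}$. Write $\Theta u=|h||\nabla u|+|\partial h||u|$, so that $\|\Theta u\|_2\le2[h]\|u\|$. For $|h|\le1$, Taylor's formula gives
$$\begin{aligned}
|\mathcal R_1(u,u)|&\le C\int\big(\Theta u\,|\nabla u|+(\Theta u)^2\big),\\
|\mathcal R_2(u,v)|&\le C\int\Theta u\,\Theta v,\\
|\mathcal R_3(u,u)|&\le C\int|h|(\Theta u)^2 .
\end{aligned}\tag{3.2}$$
In particular $|Q_h-Q_0|\le C[h]Q_0$ when $[h]\le1$.

### 3.2. Bubbles

For $z=(\xi,\mu)\in\mathbb R^n\times(0,\infty)$, let
$$U_z=\Big(\frac{\sqrt{n(n-2)}\,\mu}{\mu^2+|x-\xi|^2}\Big)^{a}.$$
Then $-\Delta U_z=U_z^{p-1}$ and $\|U_z\|_p^2=S^a$. Let $Z_z$ be the span of $U_z$ and its first derivatives in $z$.

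Put $\theta=\min(1,p-2)$. For $\phi$ in a bounded subset of $\mathcal D$,
$$\mathcal E_0(U_z+\phi)=\mathcal A_z(\phi)+O(\|\phi\|^{2+\theta}),\tag{3.3}$$
where
$$\mathcal A_z(\phi)=\|\phi\|^2-(p-1)\int U_z^{p-2}\phi^2+(p-2)S^{-n/2}\Big(\int U_z^{p-1}\phi\Big)^2 .$$

We use two standard facts [BE], [Li]. Orthogonality is taken in $\mathcal D$.

* **(S1)** The form $\mathcal A_z$ has kernel $Z_z$, and $\mathcal A_z(\phi)\ge c\|\phi\|^2$ for $\phi\perp Z_z$.
* **(S2)** If $v\ge0$ and $J_0(v)\le S+\varepsilon$ with $\varepsilon$ small, then $v$ is a positive multiple of $U_z+\phi$ for some $z$ and some $\phi\perp Z_z$. Moreover $\|\phi\|\to0$ uniformly as $\varepsilon\to0$.

### 3.3. The second variation

Put $r_z=\mu+|x-\xi|$ and
$$\rho_z(h)=\Big(|\partial h|+\frac{|h|}{r_z}\Big)\frac{\mu^a}{r_z^{2a}},\qquad\|h\|_z=\|\rho_z(h)\|_2 .$$
Then $\Theta U_z\le C\rho_z(h)$ and $\|h\|_z\le C[h]$. With $D\phi=|\nabla\phi|+|\phi|/r_z$, formula (3.1) gives
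$$|Q_h^{(1)}(U_z,\phi)|\le C\int\rho_z(h)\,D\phi,\qquad|Q^{(2)}_h(U_z,U_z)|\le C\|h\|_z^2 .\tag{3.4}$$

Regard $h$ as a field of endomorphisms on $\mathbb S^n$. Then $\|h\|_{(0,1)}$ is equivalent to its $H^1(\mathbb S^n)$ norm. Indeed, the Christoffel symbols of $g_0$ are $O((1+|x|)^{-1})$, and the term $|h|/(1+|x|)$ is controlled by Hardy's inequality on $\mathbb S^n$ at the pole.

Let
$$(\mathcal LX)_{ij}=\partial_iX_j+\partial_jX_i-\tfrac2n(\operatorname{div}X)\delta_{ij}.$$
As an endomorphism, $\mathcal LX$ depends only on the conformal class. Define
$$N_z(h)=\inf_X\|h-\mathcal LX\|_z,$$
where $X$ ranges over the $H^2$ vector fields on $\mathbb S^n$. All these objects are covariant under translations and dilations.

**Lemma 3.1.** Suppose $\|h\|_z<\infty$. Then $Q_h^{(1)}(U_z,U_z)=0$. There are a function $\phi_{h,z}\perp Z_z$, linear in $h$, and a quadratic form $F_z(h)$ such that, for all $\phi\in\mathcal D$,
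$$\mathcal A_z(\phi)+2Q_h^{(1)}(U_z,\phi)+Q_h^{(2)}(U_z,U_z)=\mathcal A_z(\phi-\phi_{h,z})-F_z(h).\tag{3.5}$$
They satisfy $\|\phi_{h,z}\|\le C\|h\|_z$ and $cN_z(h)^2\le F_z(h)\le CN_z(h)^2$.

*Proof.* We may take $z=(0,1)$, and we drop it from the notation. First let $h$ and $\phi/U$ be smooth on $\mathbb S^n$.

Write $h=\tau+\mathcal LX$, where $\tau$ is trace-free and divergence-free on the round sphere. The map $h\mapsto\tau$ annihilates the range of $\mathcal L$. It is bounded on $H^1$ because $\mathcal L^*\mathcal L$ is elliptic. Hence $\|\tau\|_{H^1}$ is comparable to $N(h)$.

The number $c_n^{-1}J_{th}(U+t\phi)$ is the normalized total scalar curvature of $(U+t\phi)^{p-2}e^{th}$. At $t=0$ this metric is round, hence critical. This gives $Q_h^{(1)}(U,U)=0$.

The left side of (3.5) is the coefficient of $t^2$ in $\mathcal E_{th}(U+t\phi)$. It is therefore a fixed positive multiple of the Hessian of the normalized total scalar curvature in the direction $h+(p-2)(\phi/U)\mathrm{Id}$. By [Be, Theorem 4.60], this Hessian has the following properties:

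* Lie derivatives of the metric lie in its kernel.
* Conformal directions are orthogonal to $\tau$.
* Its value on $\tau$ is a negative constant times $\int_{\mathbb S^n}(|\nabla\tau|^2+2|\tau|^2)$.

Since $\mathcal LX$ is a Lie derivative minus $\frac2n(\operatorname{div}_{g_0}X)\mathrm{Id}$, we obtain (3.5). Here $F(h)=c\int(|\nabla\tau|^2+2|\tau|^2)$, and $\phi_h$ is the projection of $p^{-1}U\operatorname{div}_{g_0}X$ onto $Z^\perp$.

The terms of (3.5) that are linear in $\phi$ give
$$\mathcal A(\phi_h,\cdot)=-Q_h^{(1)}(U,\cdot).\tag{3.6}$$
The bound on $\phi_h$ follows from (S1) and (3.4). The general case follows by density, using (3.4). ∎

**Lemma 3.2.** Let $[h]\le1$ and $\|\psi\|\le1$, and put
$$\mathrm{Err}=\mathcal E_h(U_z+\phi_{h,z}+\psi)-\mathcal A_z(\psi)+F_z(h).$$

(a) We have $|\mathrm{Err}|\le C([h]+\|\psi\|)^{2+\theta}$.

(b) Let $\mu\le1$ and $\omega=\min(1,r_z)^{1/4}$. If $|h|+r_z|\partial h|\le\delta\omega^2$ with $\delta\le1$, then
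$$|\mathrm{Err}|\le C\big(\delta\|\omega\rho_z(h)\|_2^2+\|h\|_z^{2+\theta}+\delta\|\psi\|^2+\|\psi\|^{2+\theta}\big).$$

*Proof.* Put $\phi=\phi_{h,z}+\psi$. By (3.3) and Lemma 3.1,
$$\mathrm{Err}=\mathcal R_3(U_z,U_z)+2\mathcal R_2(U_z,\phi)+\mathcal R_1(\phi,\phi)+O(\|\phi\|^{2+\theta}).$$
Part (a) follows from (3.2).

For (b), put $W=\|\omega\rho_z(h)\|_2$. Since $\Theta\phi\le\delta\omega^2D\phi$, the three remainders are bounded by $C\delta(W^2+\|\omega D\phi\|_2^2)$. It therefore suffices to prove
$$\|\omega D\phi_{h,z}\|_2\le CW .$$

Rescale so that $z=(0,1)$. Now $r=1+|x|$ and $\omega=\min(1,\mu r)^{1/4}$. Thus $|\nabla\omega|\le\omega/(4r)$ and $\mu^{1/4}\le\omega\le(\mu r)^{1/4}$. By Hardy's inequality, $\|\omega D\phi_h\|_2\le C\|\omega\phi_h\|$.

Test (3.6) with $\omega^2\phi_h$. Using $\int U^{p-1}\phi_h=0$ and (3.4), we get
$$\|\omega\phi_h\|^2\le\int|\nabla\omega|^2\phi_h^2+(p-1)\int\omega^2U^{p-2}\phi_h^2+CW\|\omega\phi_h\| .$$
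The first term on the right is at most $(16a^2)^{-1}\|\omega\phi_h\|^2\le\frac14\|\omega\phi_h\|^2$. Since $\omega^2U^{p-2}\le C\mu^{1/2}r^{-2}$, the second is at most
$$C\mu^{1/2}\|\phi_h\|^2\le C\mu^{1/2}\|h\|_z^2\le CW^2 .$$
Hence $\|\omega\phi_h\|\le CW$. ∎

**Corollary 3.3.** As $[h]\to0$,
$$S-\inf J_h\le(S^{-a}+o(1))\sup_zF_z(h)+C[h]^{2+\theta}\le C[h]^2 .$$

*Proof.* It suffices to consider $v\ge0$ with $J_h(v)<S$. By (S2), after scaling, $v=U_z+\phi_{h,z}+\psi$ with $\psi\perp Z_z$ and $\|\psi\|=o(1)$. By (S1) and Lemma 3.2(a), $\mathcal E_h(v)\ge-F_z(h)-C[h]^{2+\theta}$. Divide by $\|v\|_p^2=S^a+o(1)$. ∎

### 3.4. Korn's inequality

For $n\ge3$, the conformal Korn inequality [D] states that
$$\|X\|_{H^1(B_1)}\le C\big(\|\mathcal LX\|_{L^2(B_1)}+\|X\|_{L^2(B_1)}\big).$$
By Rellich's theorem, $\mathcal L:H^1(B_1)\to L^2(B_1)$ has closed range. Its kernel $\mathcal K$ consists of the conformal Killing fields, which extend smoothly to $\mathbb S^n$. Applying the inequality also to the derivatives of $X$ gives
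$$\inf_{K\in\mathcal K}\|X-K\|_{H^2(B_1)}\le C\|\mathcal LX\|_{H^1(B_1)} .\tag{3.7}$$

Consider the symmetric trace-free matrix fields that are homogeneous polynomials of degree $j$. In this space, fix a complement $\mathcal N_j$ of the subspace of fields $\mathcal LX$ with $X$ a homogeneous polynomial of degree $j+1$.

Every constant or linear symmetric tensor field has the form $\partial_iX_j+\partial_jX_i$. Hence
$$\mathcal N_0=\mathcal N_1=0 .$$
For $n\ge4$ we have $\mathcal N_2\ne0$, by the dimension count
$$\tfrac{(n-1)(n+2)}2\cdot\tfrac{n(n+1)}2>n\cdot\tfrac{n(n+1)(n+2)}6 .$$

For $H=H_2+H_3$ with $H_j\in\mathcal N_j$, and for every $\lambda>0$,
$$\sum_j|H_j|^2\lambda^{2j}\le C\lambda^{-n}\inf_{X\in H^1(B_\lambda)}\int_{B_\lambda}|H-\mathcal LX|^2 .\tag{3.8}$$
To prove this, scale to $\lambda=1$. If the infimum vanishes, then $H=\mathcal LX$ for some $X$, because the range is closed. This $X$ is smooth in $B_1$ by ellipticity, and its Taylor expansion shows that each $H_j$ is zero. So the infimum is a positive definite quadratic form on a finite-dimensional space, and (3.8) follows.

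## 4. Proof of Theorem A(1)

**Proposition 4.1.** Let $3\le n\le10$. If $\|g-g_0\|_{C^{s_n}}\le\delta$ with $\delta$ small enough, then $\kappa=S-Y(g)\le C_0\delta^2$. Moreover, every $v\in H^1(\mathbb S^n)$ with $v\ge0$ and $\|v\|_p=1$ satisfies
$$S-Q_g(v)\le C\,\delta\sqrt\kappa\int v^{p-1}dv_g .\tag{4.1}$$

*Proof of Theorem A(1), assuming the proposition.* Suppose a low solution exists. Apply (4.1) to $u_\pm/\|u_\pm\|_p$, and use Lemmas 2.2 and 2.3. This gives
$$c\,\kappa\,m_+m_-\le\kappa_+\kappa_-\le C\delta^2\kappa\,m_+m_- .$$
Since $\kappa\,m_+m_->0$, this is impossible for small $\delta$. Lemma 2.1 concludes the proof. ∎

*Proof of Proposition 4.1.*

**Step 1: a normal form.** Fix any stereographic chart. We claim that there is a diffeomorphism $\Phi$ of $\mathbb R^n$ such that:

* $\Phi(0)=0$, $\Phi$ is the identity outside $B_1$, and $|d\Phi-\mathrm{Id}|\le C\delta$;
* $\Phi^*g$ is conformal to $e^h$, where
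$$|h|\le C\delta\min(1,|x|),\qquad|\partial h|\le\frac{C\delta}{1+|x|}\qquad\text{on }\mathbb R^n;\tag{4.2}$$
* for some $H=\sum_{2\le j<a}H_j$ with $H_j\in\mathcal N_j$ and $|H_j|\le C\delta$,
$$|h-H|+|x||\partial(h-H)|\le C\delta|x|^a\qquad\text{on }B_1 .\tag{4.3}$$

In the original chart we have $|h|+(1+|x|)|\partial h|\le C\delta$ and $\|h\|_{C^{s_n}(B_2)}\le C\delta$. For each integer $0\le j<s_n$ in turn, pull back by $x\mapsto x+\chi X_j$. Here $\chi\in C_c^\infty(B_1)$ equals $1$ near $0$, and $X_j$ is a homogeneous polynomial field of degree $j+1$ with coefficients $O(\delta)$. Each pullback preserves these bounds.

The choice $X_0=(e^{-h(0)/2}-\mathrm{Id})x$ makes $h(0)=0$. For $j\ge1$, the pullback changes $h$ by $\mathcal LX_j+O(|x|^{j+1})$. So we can move the Taylor term of degree $j$ into $\mathcal N_j$ without changing the lower ones. Since $\mathcal N_1=0$ and $s_n\ge a$, Taylor's theorem gives (4.2) and (4.3).

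By (4.2), $[h]\le C\delta$. Corollary 3.3 then gives $\kappa\le C_0\delta^2$.

**Step 2: the expansion.** A subscript $\mu$ will stand for $z=(0,\mu)$. Define
$$P(\mu)=\sum_{2\le j<a}|H_j|^2\mu^{2j}+\delta^2\mu^{2a},\qquad \Omega(\mu)=N_\mu(h)^2+P(\mu).$$
On $B_1$ we have
$$\rho_\mu(h)\le C\Big(\sum_j|H_j||x|^{j-1}+\delta|x|^{a-1}\Big)\frac{\mu^a}{(\mu+|x|)^{2a}} .$$
Outside $B_1$ we have $\rho_\mu(h)\le C\delta\mu^a|x|^{-2a-1}$. Integrate in polar coordinates, using $n-1=2a+1$. For $0<\mu\le\lambda\le1$ this gives
$$\int_{B_\lambda}\rho_\mu(h)^2\le CP(\mu)+C\delta^2\mu^{2a}\log\frac\lambda\mu,\tag{4.4}$$
$$\int_{\mathbb R^n}\min(1,\mu+|x|)^{1/2}\rho_\mu(h)^2\le CP(\mu).\tag{4.5}$$
In particular $\|h\|_\mu^2\le CP(\mu)\log(2/\mu)$. Since $P(\mu)\le C\delta^2\mu$, it follows that $\|h\|_\mu^{2+\theta}\le C\delta^\theta P(\mu)$.

Let $z=(\xi,\mu)$ with $|\xi|\le\mu\le1$. Then $r_z$ is comparable to $\mu+|x|$. So $F_z(h)$ is comparable to $N_\mu(h)^2$, and (4.2) gives the hypothesis of Lemma 3.2(b) with $C\delta$ in place of $\delta$. Hence, for $\|\psi\|\le1$,
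$$\big|\mathcal E_h(U_z+\phi_{h,z}+\psi)-\mathcal A_z(\psi)+F_z(h)\big|\le C\delta^\theta P(\mu)+C(\delta+\|\psi\|^\theta)\|\psi\|^2 .\tag{4.6}$$

**Step 3: the deficit controls $\Omega$.** We claim that
$$\Omega(\lambda)\le C(\kappa+\delta^2\lambda^{2a})\qquad\text{for }0<\lambda\le1 .\tag{4.7}$$
By the definition of $\kappa$, $\mathcal E_h(w)\ge-\kappa\|w\|_p^2$ for all $w$. Taking $z=(0,\lambda)$ and $\psi=0$ in (4.6) therefore gives
$$N_\lambda(h)^2\le C\kappa+C\delta^\theta P(\lambda).$$
On $B_\lambda$ we have $\rho_\lambda(k)^2\ge c\lambda^{-n}|k|^2$ for every field $k$. So (3.8) and (4.3) give
$$P(\lambda)\le CN_\lambda(h)^2+C\delta^2\lambda^{2a}.$$
For small $\delta$, these two inequalities imply (4.7).

**Step 4: decay of $\Omega$.** We claim that
$$\Omega(\mu)\le C(\mu/\lambda)^a\,\Omega(\lambda)\qquad\text{for }0<\mu\le\lambda\le1 .\tag{4.8}$$
This is where $n\le10$ is essential: it gives $2j\ge4\ge a$ for $j\ge2$. Therefore
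$$P(\mu)+\delta^2\mu^{2a}\log(\lambda/\mu)\le C(\mu/\lambda)^aP(\lambda).\tag{4.9}$$

Choose $X$ with $\|h-\mathcal LX\|_\lambda^2\le2\Omega(\lambda)$. Let $\chi$ be a standard cutoff at scale $\lambda$, equal to $1$ on $B_{\lambda/2}$ and supported in $B_\lambda$. By (4.4) with $\mu=\lambda$,
$$\|\chi h\|_\lambda^2+\int_{B_\lambda}\rho_\lambda(\mathcal LX)^2\le C\Omega(\lambda).$$
By the rescaled form of (3.7), we may subtract a conformal Killing field from $X$ so that $\|\mathcal L(\chi X)\|_\lambda^2\le C\Omega(\lambda)$. Put
$$k=(1-\chi)h-\mathcal L((1-\chi)X)=(h-\mathcal LX)-\chi h+\mathcal L(\chi X).$$
Then $\|k\|_\lambda^2\le C\Omega(\lambda)$, and $k$ vanishes on $B_{\lambda/2}$. Outside that ball, $\mu+|x|$ and $\lambda+|x|$ are comparable. Hence
$$\|k\|_\mu^2\le C(\mu/\lambda)^{2a}\Omega(\lambda).$$
By (4.4) and (4.9), $\|\chi h\|_\mu^2\le C(\mu/\lambda)^aP(\lambda)$. Since $N_\mu(h)\le\|k\|_\mu+\|\chi h\|_\mu$, claim (4.8) follows.

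**Step 5: conclusion.** We may assume $Q_g(v)<S$, so that $\kappa>0$. Below, $o(1)$ tends to $0$ with $\delta$, uniformly in $v$ and $g$.

By Lemma 2.3, $J_{g_0}(v)\le S+C\delta$. By (S2), $v$ is close to an extremal of the round sphere. Choose the stereographic chart centred at a maximum point of that extremal. In this chart, the $g_0$-transplant of $v$ is within $o(1)$ in $L^p$ of $S^{-a/2}U_{(0,\mu_0)}$, for some $\mu_0\le1$. Integrating over $B_{\mu_0}$, where the conformal factor is comparable to $1$, gives
$$\int v^{p-1}dv_g\ge c\mu_0^a .\tag{4.10}$$

Apply Step 1 in this chart, and let $w$ be the transplant of $v$ to $(\mathbb R^n,e^h)$. Since $|\Phi(x)|=(1+O(\delta))|x|$ and $\det d\Phi=1+O(\delta)$, the function $w$ is also within $o(1)$ of $S^{-a/2}U_{(0,\mu_0)}$ in $L^p$.

Since $J_h(w)<S$, (S2) shows that $w$ is a positive multiple of $U_z+\phi_{h,z}+\psi$, with $\psi\perp Z_z$ and $\|\psi\|=o(1)$. Thus $\|U_z-U_{(0,\mu_0)}\|_p=o(1)$. It follows that $z=(\xi,\mu)$ satisfies $\mu=(1+o(1))\mu_0$ and $|\xi|=o(\mu_0)$.

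Define $\lambda\in(0,1]$ by $C_0\delta^2\lambda^{2a}=\kappa$. We claim that
$$S-Q_g(v)\le C(\mu_0/\lambda)^a\kappa .\tag{4.11}$$
If $\mu_0\ge\lambda/2$, this follows from $S-Q_g(v)\le\kappa$. Otherwise $|\xi|\le\mu\le\lambda$. By (S1), the term $\mathcal A_z(\psi)$ absorbs the last term of (4.6). Using (4.8) and (4.7), we get
$$S-Q_g(v)\le C\big(F_z(h)+P(\mu)\big)\le C\Omega(\mu)\le C(\mu/\lambda)^a\kappa .$$
This proves (4.11). Since $\kappa\lambda^{-a}=\sqrt{C_0}\,\delta\sqrt\kappa$, inequalities (4.10) and (4.11) give (4.1). ∎

## 5. Proof of Theorem A(2)

### The case $n\ge4$

Here $s_n=a$. Fix a symmetric trace-free $k\in C_c^\infty(B_1)$ that equals a nonzero element of $\mathcal N_2$ near $0$. By (3.8) and Lemma 3.1,
$$0<F_*:=\sup_zF_z(k)\le C[k]^2<\infty .$$
For a constant $K$ chosen below, and for $R\to\infty$, put
$$k'=k(\cdot-Re_1),\qquad\varepsilon=KR^{-a},\qquad h=\varepsilon(k+k').$$
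By the Sobolev inequality, $[h]\le C\varepsilon$.

The metrics $g_R=4(1+|x|^2)^{-2}e^{h(Rx)}$ extend smoothly to $\mathbb S^n$. They satisfy $\|g_R-g_0\|_{C^s}\le CKR^{s-a}$ for $0\le s\le a$. By dilation invariance, it suffices to show that (1.1) is strict for $e^h$.

*Lower bound for $Y$.* For every $z=(\xi,\mu)$, the support of $k$ or of $k'$ lies at distance at least $R/2-1$ from $\xi$. On that support, $\mu^ar_z^{-2a}\le CR^{-a}$. Hence $\min(F_z(k),F_z(k'))\le CR^{-2a}$. Since $F_z^{1/2}$ is a seminorm, $\sup_zF_z(h)\le(F_*+o(1))\varepsilon^2$. Corollary 3.3 gives
$$Y^{n/2}\ge S^{n/2}-\tfrac n2(F_*+o(1))\varepsilon^2 .\tag{5.1}$$

*Upper bound for $\Lambda_2$.* Fix $z$ with $F_z(k)\ge\frac9{10}F_*$. Fix $\chi\in C_c^\infty(B_{1/3})$ equal to $1$ on $B_{1/4}$, and put
$$v=\chi(\cdot/R)\,(U_z+\varepsilon\phi_{k,z})=U_z+\varepsilon\phi_{k,z}+\psi .$$
Then $\|\psi\|\le C_zR^{-a}+o(\varepsilon)=(C_z/K+o(1))\varepsilon$. On the support of $v$ we have $h=\varepsilon k$. By Lemma 3.2(a),
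$$\mathcal E_h(v)\le\big(CC_z^2K^{-2}-F_z(k)+o(1)\big)\varepsilon^2 .$$
Fix $K$ large. Then, for large $R$,
$$J_h(v)^{n/2}\le S^{n/2}-\tfrac n2\cdot\tfrac34F_*\varepsilon^2 .$$
The translate $v(\cdot-Re_1)$ has the same quotient and disjoint support. By (2.1) and (5.1), for large $R$,
$$\Lambda_2^{n/2}\le2S^{n/2}-\tfrac n2\cdot\tfrac32F_*\varepsilon^2<Y^{n/2}+S^{n/2}.$$

### The case $n=3$

For a potential $V$, let $Q^V(u)=\|u\|^2-\int Vu^2$. Let $J^V$ and $Y^V$ be the corresponding quotient and infimum.

Take $V=\frac12c_3\sigma^2$, with $\sigma\in C_c^\infty(B_1)$ nonzero and so small that $Y^V>0$. Testing with a bubble shows that $Y^V<S$. So there is $v\in C_c^\infty$ with
$$2J^V(v)^{3/2}<(Y^V)^{3/2}+S^{3/2}.$$
Let $\sigma_R=\sigma+\sigma(\cdot-Re_1)$ and $V_R=\frac12c_3\sigma_R^2$. Put $\alpha=\frac\pi2\min\{1,\log_+|x|/\log(R/2)\}$, so that $\|\nabla\alpha\|_3\to0$ as $R\to\infty$. Then
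$$Q^{V_R}(u)=Q^{V_R}(u\cos\alpha)+Q^{V_R}(u\sin\alpha)-\int|\nabla\alpha|^2u^2\ge(Y^V-o(1))\|u\|_6^2 ,$$
because each of the two pieces meets only one copy of $V$. So we can fix $R$ such that $Y^{V_R}>0$, the functions $v$ and $v'=v(\cdot-Re_1)$ have disjoint supports, and
$$J^{V_R}(v)^{3/2}+J^{V_R}(v')^{3/2}<(Y^{V_R})^{3/2}+S^{3/2}.\tag{5.2}$$

Now let
$$h_j=\frac{\sigma_R(x)}j\begin{pmatrix}\cos jx_3&\sin jx_3&0\\ \sin jx_3&-\cos jx_3&0\\0&0&0\end{pmatrix}.$$
These fields have a fixed compact support, are bounded in $C^1$, and tend to $0$ in $C^s$ for every $s<1$.

In (3.1), the coefficient of the middle term is $O(1/j)$, because it involves no $x_3$-derivative of $h_j$. The coefficient of $c_nuv$ in the last term is
$$-\tfrac14|\partial_3h_j|^2+O(1/j)=-\tfrac12\sigma_R^2+O(1/j).$$
Hence $Q_{h_j}\to Q^{V_R}$ in norm on $\mathcal D$. For large $j$, positivity and (5.2) therefore hold for $Q_{h_j}$. By (2.1), inequality (1.1) is strict for the metrics $4(1+|x|^2)^{-2}e^{h_j}$. ∎

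## 6. Proof of Theorem B

If $(M,g_*)$ is conformally diffeomorphic to the round sphere, Theorem A(1) applies. Otherwise $Y_*:=Y(g_*)<S$, by the theorem of Aubin and Schoen [LP].

Let $g_i\to g_*$ in $C^{s_n}$, and suppose each $g_i$ has a low solution $u_i$. By Lemma 2.1, it suffices to produce a low solution for $g_*$. Lemma 2.3 applies uniformly in $i$, and shows that $Y(g_i)\to Y_*$. For a fixed metric, a related compactness theorem is [PV1, Theorem 1.2].

**Claim.** Fix a sign, and let $v_i=(u_i)_\pm$ and $m_i=\int v_i^{p-1}$. If $m_i\to0$, then $S-J_{g_i}(v_i)=o(m_i)$ along a subsequence.

*Proof.* Pass to a subsequence along which $v_i^p\,dv_{g_i}$ converges weakly to a measure $\nu$. By Lemma 2.2, $\nu$ is finite and nonzero. Let $\eta=(Y_*/4)^{n/2}$, and let $\Sigma$ be the finite set of atoms of $\nu$ of mass at least $\eta$.

Each point outside $\Sigma$ is the centre of a closed ball $B$ with $\nu(B)<\eta$. For large $i$ we then have $\|v_i\|_{L^p(B)}^{p-2}\le Y(g_i)/2$. Take $w=\zeta^\ell$, where $\zeta\ge0$ is a cutoff supported in $B$, so that $|\nabla w|^2\le Cw^{2-2/\ell}$. By (2.4) and (2.6), $\|wv_i\|_p\le Cm_i$. Hence
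$$\|v_i\|_{L^p(K)}\le C_Km_i\qquad\text{for every compact }K\subset M\setminus\Sigma .\tag{6.1}$$
In particular $\nu$ is carried by $\Sigma$, so we can choose $x_0\in\Sigma$.

For small $r$, let $\chi$ be a cutoff supported in $B_r(x_0)$ and equal to $1$ near $x_0$. For large $i$ we have $\|\chi v_i\|_p^p\ge\eta/2$. By (2.5) and (6.1),
$$J_{g_i}(\chi v_i)\le J_{g_i}(v_i)+C_rm_i^2 .\tag{6.2}$$

Use $g_*$-normal coordinates at $x_0$. For $i\ge i(r)$, the matrix field $g_i(rx)$ is within $\delta=Cr^2$ of the identity in $C^{s_n}(B_3)$, with $C$ independent of $r$. Keep this field on $B_1$, interpolate it to the identity outside $B_2$, and multiply by $4(1+|x|^2)^{-2}$. The result is a metric on $\mathbb S^n$ that is $C\delta$-close to $g_0$ in $C^{s_n}$.

The function $\chi v_i$ corresponds to a function $\tilde v_i$ on this sphere, with the same quotient and the same $L^p$ norm. By scaling, $\int\tilde v_i^{p-1}\le Cr^{-a}m_i$. Proposition 4.1 gives
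$$S-J_{g_i}(\chi v_i)\le C\delta^2r^{-a}m_i .$$
Together with (6.2), this yields
$$\limsup_i\frac{S-J_{g_i}(v_i)}{m_i}\le C\delta^2r^{-a}.$$

If $n\le9$, the right side is $Cr^{4-a}$ with $a<4$, and we let $r\to0$.

If $g_*$ is locally conformally flat, first multiply all the metrics by one conformal factor that makes $g_*$ flat near $x_0$. This preserves the quotients and $\nu$, and changes $m_i$ by bounded factors. We can then fix $r$ and take $\delta$ arbitrarily small. ∎

After changing signs, (2.3) gives $\kappa_{+,i}\ge c>0$. By the Claim, $m_{+,i}$ is bounded away from zero. Then (2.3) gives $\kappa_{-,i}\ge c\,m_{-,i}$. By the Claim again, $m_{-,i}$ is bounded away from zero.

A subsequence of $u_i$ converges weakly in $H^1$, and strongly in $L^{p-1}$, to a solution $u$ of (1.2) for $g_*$. The lower bounds on $m_{\pm,i}$ show that $u$ changes sign. Weak lower semicontinuity of the $L^p$ norm shows that $u$ is low. ∎

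## 7. Proofs of Theorem C and Corollary D

### Projective spaces

**Lemma 7.1.** On the round $\mathbb{RP}^n$ with $n=3,4$, every nonnegative $f\in L^{p'}$ satisfies
$$\langle f,Gf\rangle\le S^{-1}\|f\|_{p'}^2+\gamma\Big(\int f\Big)^2,$$
where $\gamma$ is the infimum of the Green function.

*Proof.* Identify functions on $\mathbb{RP}^n$ with even functions on $\mathbb S^n\subset\mathbb R^{n+1}$. Integrals and norms are taken over a hemisphere unless stated otherwise.

The Green function of the sphere is $b_n|x-y|^{2-n}$, with $b_n>0$. Put
$$G_\pm(x,y)=b_n\big(|x-y|^{2-n}\pm|x+y|^{2-n}\big).$$
Then $G_+$ is the Green function of $\mathbb{RP}^n$, and $G_-$ inverts $L_{g_0}$ on odd functions.

If $w$ is odd, the Sobolev inequality for $w_+$ on the whole sphere gives
$$\tfrac12Q_{g_0}(w)=Q_{g_0}(w_+)\ge S\|w_+\|_{L^p(\mathbb S^n)}^2=S\|w\|_p^2 .$$
By duality, $\langle\varphi,G_-\varphi\rangle\le S^{-1}\|\varphi\|_{p'}^2$ for odd $\varphi$. Apply this to $\varphi=x_if$ and sum over $i$. The reverse Minkowski inequality in $L^{p'/2}$, valid since $p'<2$, gives $\sum_i\|x_if\|_{p'}^2\le\|f\|_{p'}^2$. Therefore
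$$\iint(x\cdot y)\,G_-(x,y)f(x)f(y)\le S^{-1}\|f\|_{p'}^2 .\tag{7.1}$$

Since $|x\mp y|^2=2(1\mp x\cdot y)$,
$$G_+-(x\cdot y)G_-=\tfrac12b_n\big(|x-y|^{4-n}+|x+y|^{4-n}\big).$$
We have $|x-y|^2+|x+y|^2=4$, and $t\mapsto t^{(4-n)/2}$ is concave for $n=3,4$. So the right side is at most $b_n2^{(4-n)/2}$.

On the other hand, convexity of $t\mapsto t^{(2-n)/2}$ gives $G_+\ge b_n2^{(4-n)/2}$, with equality when $x\perp y$. This constant is therefore exactly $\gamma$. Hence $G_+\le(x\cdot y)G_-+\gamma$, and (7.1) finishes the proof. ∎

*Proof of Theorem C(1).* Suppose $u$ is low, and choose its sign so that $m_-\le m_+$. By (2.2) and Lemma 7.1,
$$E_-+I\le S^{-1}E_-^{1+2/n}+\gamma m_-^2\le S^{-1}E_-^{1+2/n}+I .$$
Hence $E_-\ge S^{n/2}$, contradicting Lemma 2.2. So $\Lambda_2$ is not attained, and equality holds in (1.1). Lifting to the sphere and testing with constants gives $Y^{n/2}=\frac12S^{n/2}$, which yields the stated value. ∎

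### Long products

*Proof of Theorem C(2).* On $M_T$ we have $L=-\Delta+a^2$. Hence $G1=a^{-2}$ and $Q(w)\ge a^2\|w\|_2^2$. Summing Sobolev inequalities over slabs of length between $1$ and $2$ gives $Y\ge Y_0>0$ for all $T\ge1$. All constants below are independent of $T$.

The Green function of $M_T$ is the sum of the translates of the cylinder kernel
$$b_n\big(2\cosh(t-t')-2\vartheta\cdot\vartheta'\big)^{-a},\qquad \vartheta,\vartheta'\in\mathbb S^{n-1}.$$
Hence $\gamma\ge ce^{-aT/2}$.

Suppose $u$ is low, with $m_-\le m_+$. Put $v=u_-$ and $m=m_-$. By (2.3),
$$S-J(v)\ge c\,e^{-aT/2}m^2 .\tag{7.2}$$
We contradict this for large $T$.

*Concentration.* Since $\int(v^2+v^p)\le C$, there is a slab $\{|t-t_0|\le1\}$ on which this integral is at most $C/T$. Let $\chi_0=\min(1,|t-t_0|)$, with distance measured on the circle. By (2.5), $J(\chi_0v)\le S+C/T$.

The function $\chi_0v$ lifts to a compactly supported function on the cylinder, which is conformal to $\mathbb R^n\setminus\{0\}$ through $t=\log|x|$. By (S2), the lift is within $o(1)$ in $L^p$ of a multiple of some $U_{(\xi,\mu)}$ as $T\to\infty$.

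The $L^p$ mass of $U_{(\xi,\mu)}$ outside $\{|t-\log(\mu+|\xi|)|\le R_0\}$ tends to $0$ as $R_0\to\infty$, uniformly in $(\xi,\mu)$. Indeed, after scaling to $\mu+|\xi|=1$, the bubble is bounded on $B_{1/2}$ and is $O(|x|^{-2a})$ outside $B_2$.

After translating $t$, and taking $t\in[-T/2,T/2]$, we therefore have
$$\|v\|_{L^p(\{|t|\ge R_0\})}^{p-2}\le Y_0/4$$
for a fixed $R_0$ and all large $T$.

*Decay.* We use an Agmon-type weight. Let $b=3a/4$ and
$$w=\sinh^\ell\big(b(|t|-R_0)_+/\ell\big).$$
Then $|\nabla w|^2=b^2(w^2+w^{2-2/\ell})$ and $b^2\|wv\|_2^2\le\frac9{16}Q(wv)$. By (2.4) and (2.6),
$$\tfrac7{16}Y_0\|wv\|_p^2\le\tfrac14Y_0\|wv\|_p^2+C\|wv\|_p^{2-2/\ell}m^{2/\ell}.$$
Thus $\|wv\|_p\le Cm$. On the slab $\{|t|\ge T/2-1\}$ we have $w\ge ce^{bT/2}$. So the integral of $v^2$ over this slab is at most $Ce^{-bT}m^2$.

Now let $\chi_1=\min(1,T/2-|t|)$. The function $\chi_1v$ lifts to the cylinder, so its quotient is at least $S$. By (2.5),
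$$S\le J(\chi_1v)\le J(v)+Ce^{-3aT/4}m^2 .$$
This contradicts (7.2) for large $T$. ∎

*Proof of Corollary D.* The product metric gives
$$\Lambda_2(M_T)\le(a^2+n-1)\big(T\,|\mathbb S^{n-1}|\big)^{2/n},$$
so (1.1) is strict for small $T$. By Theorem C(2), it is not strict for large $T$. Let $T_*$ be the supremum of those $T$ for which it is strict.

By Lemma 2.3 and the min-max formula, $Y$ and $\Lambda_2$ are continuous in $T$. Strictness is therefore an open condition, so equality holds at $T_*$. On the other hand, $\Lambda_2$ is attained for a sequence $T_i\to T_*$, and $M_{T_*}$ is locally conformally flat. By Theorem B, $\Lambda_2(M_{T_*})$ is attained. ∎

## References

[AH] B. Ammann, E. Humbert, *The second Yamabe invariant*, J. Funct. Anal. 235 (2006), 377–412.

[AM] A. Ambrosetti, A. Malchiodi, *A multiplicity result for the Yamabe problem on $S^n$*, J. Funct. Anal. 168 (1999).

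[Be] A. Besse, *Einstein Manifolds*, Springer, 1987.

[BE] G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991).

[Br] S. Brendle, *Blow-up phenomena for the Yamabe equation*, J. Amer. Math. Soc. 21 (2008).

[D] S. Dain, *Generalized Korn's inequality and conformal Killing vectors*, Calc. Var. Partial Differential Equations 25 (2006).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HPP] E. Humbert, R. Petrides, B. Premoselli, *Extremising eigenvalues of the GJMS operators in a fixed conformal class*, arXiv:2505.08280.

[HV] E. Hebey, M. Vaugon, *Meilleures constantes dans le théorème d'inclusion de Sobolev et multiplicité pour les problèmes de Nirenberg et Yamabe*, Indiana Univ. Math. J. 41 (1992).

[Li] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The limit case, Part 1*, Rev. Mat. Iberoamericana 1 (1985).

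[Lo] J. Lohkamp, *Curvature h-principles*, Ann. of Math. 142 (1995).

[LP] J. Lee, T. Parker, *The Yamabe problem*, Bull. Amer. Math. Soc. 17 (1987).

[PV1] B. Premoselli, J. Vétois, *Sign-changing blow-up for the Yamabe equation at the lowest energy level*, Adv. Math. 410 (2022), 108769.

[PV2] B. Premoselli, J. Vétois, *Nonexistence of minimizers for the second conformal eigenvalue near the round sphere in low dimensions*, arXiv:2408.07823, to appear in J. Differential Geom.
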